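\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\let\theta\vartheta
\let\phi\varphi
\let\hat\widehat
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Uad}{\mathcal U_{ad}}
\newcommand{\bth}{\boldsymbol\vartheta}
\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\bze}{\boldsymbol\zeta}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
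\newcommand{\bw}{\mathbf w}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iG}{\int_\Gamma}
\newcommand{\iQ}{\int_Q}
\newcommand{\iS}{\int_\Sigma}
\newcommand{\LT}[2]{L^{#1}(0,T;#2)}
\newcommand{\HT}[1]{H^1(0,T;#1)}
\newcommand{\CT}[1]{C^0([0,T];#1)}

\begin{document}

\title{Boundary control of a possibly singular phase field system:\\
a short proof of the optimality conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colli, Gilardi and Marinoschi studied the boundary control of a Caginalp
system with nonlinear latent heat, a possibly singular potential and a dynamic
boundary condition for the temperature. They showed that optimal controls exist
and obey a pointwise condition involving the trace of the adjoint temperature.
We give a shorter, self-contained proof under the same assumptions.
A truncation in the \emph{norm} of the temperature makes the energy convex up to
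a quadratic term, so the state system is solved directly as a gradient flow.
One differential inequality then gives uniqueness, stability, time regularity
and the existence of an optimal control. The optimality condition is obtained
by testing the equations for the difference of two states by the adjoint state,
with no linearized problem.
\end{abstract}

\section{Introduction}

This note gives a new proof of the main result of Colli, Gilardi and
Marinoschi~\cite{CGM}, the first order optimality condition for a boundary
control problem, and of the results on the state system on which it rests.
The state system is of Caginalp type~\cite{Cag}. In a body $\Omega$ with
boundary~$\Gamma$, the relative temperature $\theta$ and the order parameter
$\phi$ satisfy
\begin{align}
 &\dt\theta-\Delta\theta+\lambda(\phi)\dt\phi=0
   &&\text{in } Q:=(0,T)\times\Omega, \label{I1}\\
 &\dt\phi-\sigma\Delta\phi+\beta(\phi)+\pi(\phi)\ni\theta\lambda(\phi)
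   &&\text{in } Q, \label{I2}\\
 &\partial_n\theta+\tau\dt\theta_\Gamma+\alpha(\theta_\Gamma-mu)=0,
   \quad \partial_n\phi=0
   &&\text{on } \Sigma:=(0,T)\times\Gamma, \label{I3}\\
 &\theta(0)=\theta_0,\quad \phi(0)=\phi_0 &&\text{in }\Omega. \label{I4}
\end{align}
Here $\theta_\Gamma$ is the trace of~$\theta$, $u$ is the control, and
$\lambda=\hat\lambda'$ describes the latent heat. The term $\beta+\pi$ comes
from a potential $\hat\beta+\hat\pi$ with a convex part $\hat\beta$ and a
smooth part~$\hat\pi$. The model cases are
\begin{equation}
 r^2(r-1)^2
 \qquad\text{and}\qquad
 (1+r)\ln(1+r)+(1-r)\ln(1-r)-ar^2 . \label{pot}
\end{equation}
The problem is to minimize
\begin{equation}
 \cJ(u):=\frac{\kappa_1}2\iQ|\theta-\theta_Q|^2
        +\frac{\kappa_2}2\iO|\phi(T)-\phi_\Omega|^2 \label{cost}
\end{equation}
over the set
\begin{equation}
 \Uad:=\{u\in L^2(\Sigma):\ u_{\min}\le u\le u_{\max}\ \text{a.e. on }\Sigma\}.
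 \label{Uad}
\end{equation}
By~\cite{CGM}, a minimizer $u^*$ exists even for nonsmooth~$\hat\beta$.
For a class of potentials containing~\eqref{pot}, it equals $u_{\min}$ where
$mp_\Gamma>0$ and $u_{\max}$ where $mp_\Gamma<0$, with $p$ the adjoint
temperature.

The proof in~\cite{CGM} regularizes $\beta$ and $\lambda$, solves the
regularized system by Schauder's theorem, derives uniform estimates (one of which
needs an appendix) and passes to the limit. A second limit passage in the
system yields~$u^*$. The linearized and the adjoint problem are then solved
by two contraction arguments, and the control-to-state map is shown to be
Fr\'echet differentiable. We know of no other proof of this result. Papers on
related systems, from~\cite{CGMR} to~\cite{CSS} and the recent~\cite{CCR},
also reach their optimality conditions through the differentiability of that map.

Our proof replaces these steps by three observations.

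First, \eqref{I1}--\eqref{I4} is a gradient flow in the enthalpy
$e=\theta+\hat\lambda(\phi)$ and the phase~$\phi$. For nonconstant $\lambda$,
the energy is in general not a quadratic perturbation of a convex functional,
because of its thermal part $\frac12\|e-\hat\lambda(\phi)\|^2$. It becomes one
if the squared norm is continued linearly beyond a radius~$R$
(Lemma~\ref{Convex}). The textbook theorem on convex gradient flows then
applies, and the energy estimate shows that a large radius is never reached.

Second, a single inequality compares any two trajectories
(Lemma~\ref{Compare}). For two controls it gives continuous dependence. For a
solution and its time translate it gives the regularity. For a weakly
convergent sequence of controls it gives an optimal control, with no limit to
be taken in the equations.

Third, once the states are known to be bounded and separated from the
singularities, the adjoint system is a single coercive parabolic equation. Its
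solution expresses $\cJ(u)-\cJ(u^*)$ up to a quadratic error
(Proposition~\ref{Increment}). The linearized problem and the derivative of the
control-to-state map are therefore not needed, and we do not discuss them.

Several ingredients come from earlier work. Subdifferential formulations of
phase field systems go back at least to~\cite{DKS,KN}. The gradient structure
with nonlinear latent heat is pointed out in~\cite{CHIS}, and nonconvex gradient
flows are treated by time discretization in~\cite{RS}. The work closest to our
existence proof is~\cite{BR}, where the energy is written as a partial Legendre
transform and solutions are constructed by regularization and time
discretization. Our truncation restricts the dual variable in that transform to
a ball, which produces Huber's function~\cite{Huber}; we have not seen it used
for this purpose. Lemma~\ref{Compare} is a version of the estimate for the
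time-integrated heat equation used in~\cite{CGM,CGMR,CSS}. Comparison with time
translates is classical~\cite{Brezis} and also underlies the appendix
of~\cite{CGM}. The bound for $\theta$ uses the truncation method of De~Giorgi
and Stampacchia~\cite{Stamp}. Expanding a cost directly by means of the adjoint
state is an old idea of control theory~\cite{Roz}; see~\cite{Sturm} for a
related modern method.

Section~\ref{STATEMENT} contains the assumptions, the results and the three
classical facts that we use. Section~\ref{STATE} deals with the state system,
Section~\ref{OPTIMUM} with the existence of an optimal control, and
Section~\ref{OPTIMALITY} with the adjoint system and the optimality condition.

\section{Statement of the problem and results}
\label{STATEMENT}

Let $\Omega\subset\R^3$ be a smooth bounded domain and let $T>0$. We write
\[
 H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad
 W:=\{v\in H^2(\Omega):\partial_nv=0\},
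\]
and $(1*v)(t):=\int_0^tv(s)\,ds$. The following assumptions hold throughout:
\begin{gather}
 \sigma,\tau,\alpha>0,\qquad m\in L^\infty(\Gamma),\quad m\ge0, \label{hp1}\\
 \hat\beta:\R\to[0,+\infty]\ \text{is convex and lower semicontinuous},
   \quad\hat\beta(0)=0, \label{hp2}\\
 \hat\pi,\hat\lambda\in C^1(\R),\quad
   \pi:=\hat\pi'\ \text{and}\ \lambda:=\hat\lambda'\
   \text{have a Lipschitz constant }\ell, \label{hp3}\\
 \theta_0\in V,\qquad\phi_0\in W,\qquad\beta^\circ(\phi_0)\in H. \label{hp4}
\end{gather}
Here $\beta:=\partial\hat\beta$ has domain $D(\beta)$, and $\beta^\circ$ is its
minimal section.

A bold letter denotes a pair $\bv=(v,v_\Gamma)$ of functions on $\Omega$ and
on~$\Gamma$. We equip $\cH:=H\times L^2(\Gamma)$ and
$\cV:=\{(v,v|_\Gamma):v\in V\}$ with the scalar products
\[
 (\bw,\bv)_{\cH}:=\iO wv+\tau\iG w_\Gamma v_\Gamma,\qquad
 (\bw,\bv)_{\cV}:=\iO\nabla w\cdot\nabla v+\alpha\iG w_\Gamma v_\Gamma .
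\]
The norm of $\cV$ is equivalent to that of~$V$, and the embeddings
$\cV\subset\cH\subset\cV^*$ are dense and compact. The Riesz isomorphism
$A:\cV\to\cV^*$ satisfies
\begin{equation}
 (A\bv,\bk)_{\cV^*}=(\bv,\bk)_{\cH}
 \quad\text{for }\bv\in\cV,\ \bk\in\cH. \label{riesz}
\end{equation}
A solution of the state system is a triplet $(\bth,\phi,\xi)$ with
\begin{gather}
 \bth\in\HT\cH\cap\LT\infty\cV,\qquad \xi\in\LT\infty H, \label{reg1}\\
 \phi\in W^{1,\infty}(0,T;H)\cap\HT V\cap\LT\infty W \label{reg2}
\end{gather}
such that
\begin{align}
 &\dt\bth+A\bth+(\lambda(\phi)\dt\phi,0)=\bff_u:=(0,\alpha mu/\tau)
   &&\text{a.e. in }(0,T), \label{eq1}\\
 &\dt\phi-\sigma\Delta\phi+\xi+\pi(\phi)=\theta\lambda(\phi),\quad
   \xi\in\beta(\phi) &&\text{a.e. in }Q, \label{eq2}\\
 &\bth(0)=\bth_0:=(\theta_0,\theta_0|_\Gamma),\quad\phi(0)=\phi_0. \label{eq3}
\end{align}
This is the notion used in~\cite{CGM}. Indeed, \eqref{eq1} means that
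\begin{equation}
 (\dt\bth,\bv)_{\cH}+\iO\nabla\theta\cdot\nabla v
 +\alpha\iG(\theta_\Gamma-mu)v_\Gamma=-\iO\lambda(\phi)\dt\phi\,v
 \quad\text{for all }\bv\in\cV. \label{var}
\end{equation}
Moreover, \eqref{reg1} makes $\bth$ weakly continuous in~$\cV$, so that
$\theta(0)$ determines~$\bth(0)$.

\begin{theorem}\label{Wellposed}
For every $u\in L^2(\Sigma)$, problem \eqref{reg1}--\eqref{eq3} has exactly one
solution. Its norms in \eqref{reg1}--\eqref{reg2} are bounded in terms of
$\Omega$, $T$, the structure \eqref{hp1}--\eqref{hp3}, the norms in~\eqref{hp4}
and a bound for $\|u\|_{L^2(\Sigma)}$. With a constant $C$ of the same kind, the
solutions for two controls satisfy
\begin{multline}
 \|\bth_1-\bth_2\|_{\LT2\cH}+\|1*(\theta_1-\theta_2)\|_{\LT\infty V}\\
 +\|\phi_1-\phi_2\|_{\CT H\cap\LT2V}\le C\|u_1-u_2\|_{L^2(\Sigma)}.
 \label{contdep}
\end{multline}
\end{theorem}

\begin{remark}\label{Norms}
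In~\cite{CGM} the continuous dependence estimate is displayed with the norm of
$\LT\infty H$ for $\theta$, that of $\HT H\cap\LT\infty V$ for~$\phi$, and a
constant independent of the data. The argument given there yields~\eqref{contdep}.
We do not claim the stronger form for a general graph~$\beta$, and the control
results do not require it. Remark~\ref{Strong} recovers the stronger norms in
the setting in which~\cite{CGM} uses them.
\end{remark}

\begin{theorem}\label{Bounded}
$i)$ If $\theta_0\in L^\infty(\Omega)$ and $u\in L^\infty(\Sigma)$, then
$\theta\in L^\infty(Q)$.

\noindent
$ii)$ If also $\beta^\circ(\phi_0)\in L^\infty(\Omega)$, then
$\xi\in L^\infty(Q)$, and $\phi$ takes its values in a compact interval
$I\subset D(\beta)$.

\noindent
The bounds and the interval $I$ depend only on the quantities listed in
Theorem~\ref{Wellposed} and on bounds for the $L^\infty$ norms of these data.
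\end{theorem}

For the control problem \eqref{cost}--\eqref{Uad} we assume
\[
 \kappa_1,\kappa_2\ge0,\quad\theta_Q\in L^2(Q),\quad\phi_\Omega\in V,\quad
 u_{\min},u_{\max}\in L^\infty(\Sigma),\quad u_{\min}\le u_{\max}.
\]

\begin{theorem}\label{Optimum}
The functional $\cJ$ attains its minimum on $\Uad$.
\end{theorem}

For the optimality condition we add the standing assumptions of
\cite[Sects.~5--6]{CGM}:
\begin{gather}
 D(\beta)\ \text{is open},\quad\beta\ \text{is single-valued},\quad
 \beta,\pi,\lambda\ \text{are of class }C^2, \label{hp5}\\
 \theta_0\in L^\infty(\Omega),\qquad\beta(\phi_0)\in L^\infty(\Omega).
 \label{hp6}
\end{gather}
Given $u^*\in\Uad$ with state $(\bth^*,\phi^*)$, we put $\gamma:=\beta+\pi$ and
\[
 \lambda^*:=\lambda(\phi^*),\qquad
 b:=\gamma'(\phi^*)-\theta^*\lambda'(\phi^*),\qquad
 g^*:=\kappa_1(\theta^*-\theta_Q).
\]
The adjoint problem asks for $\bp=(p,p_\Gamma)$ and $q$ such that
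\begin{align}
 &\bp\in\HT\cH\cap\LT\infty\cV, \label{regp}\\
 &q\in\HT H\cap\LT\infty V\cap\LT2W, \label{regq}\\
 &{-\dt\bp}+A\bp=(\lambda^*q+g^*,0)\quad\text{a.e. in }(0,T), \label{adj1}\\
 &{-\dt q}-\sigma\Delta q+bq=\lambda^*\dt p\quad\text{a.e. in }Q, \label{adj2}\\
 &\bp(T)=0,\qquad q(T)=\kappa_2(\phi^*(T)-\phi_\Omega). \label{adj3}
\end{align}
The main theorem combines the last two statements of \cite[Sect.~2]{CGM}.

\begin{theorem}\label{Main}
Assume \eqref{hp5}--\eqref{hp6} and let $u^*$ be an optimal control. Then
problem \eqref{regp}--\eqref{adj3} has exactly one solution and, for almost
every $(t,x)\in\Sigma$,
\begin{equation}
 m(x)\,p_\Gamma(t,x)\,\bigl(y-u^*(t,x)\bigr)\ge0
 \quad\text{for all }y\in[u_{\min}(t,x),u_{\max}(t,x)]. \label{opt}
\end{equation}
Equivalently, $u^*=u_{\min}$ a.e.\ on $\{mp_\Gamma>0\}$ and $u^*=u_{\max}$
a.e.\ on $\{mp_\Gamma<0\}$.
\end{theorem}

Apart from basic functional analysis and Sobolev space theory, we use three
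classical facts. None of them concerns the coupled system.

\step{(F1) Convex gradient flows}
(See \cite[Thms.~3.6 and~3.17, Lemma~3.3]{Brezis}.)
Let $X$ be a Hilbert space and let $E:X\to(-\infty,+\infty]$ be lower
semicontinuous, with $E+\frac\omega2\|\cdot\|_X^2$ convex for some $\omega\ge0$.
If $E(U_0)<\infty$ and $F\in\LT2X$, there is $U\in\HT X$ with $U(0)=U_0$ such
that $E(U)$ is absolutely continuous on $[0,T]$ and $\Xi:=F-U'$ satisfies,
a.e.\ in $(0,T)$,
\begin{gather}
 \tfrac d{dt}E(U)=(\Xi,U')_X, \label{chain}\\
 E(U+Z)\ge E(U)+(\Xi,Z)_X-\tfrac\omega2\|Z\|_X^2\quad\text{for all }Z\in X.
 \label{subdiff}
\end{gather}

\step{(F2) The operator $-\sigma\Delta+\beta$}
Let $\Psi(v):=\iO\bigl(\frac\sigma2|\nabla v|^2+\hat\beta(v)\bigr)$ for
$v\in V$, and $\Psi:=+\infty$ on $H\setminus V$. Then $\Psi$ is convex and lower
semicontinuous on~$H$. If $\eta\in\partial\Psi(v)$, then $v\in W$, the function
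$\xi:=\eta+\sigma\Delta v$ belongs to $\beta(v)$ a.e., and
\[
 \|v\|_W+\|\xi\|_H\le c\,(\|\eta\|_H+\|v\|_H).
\]
This is \cite[Prop.~2.17]{Brezis} together with $H^2$ regularity for the Neumann
problem. That proposition applies since, by Jensen's inequality, the resolvents
of the Neumann Laplacian do not increase $\iO\hat\beta(v)$.

\step{(F3) Linear parabolic equations}
(See~\cite{Lions}.)
Let $\mathbb V\subset\mathbb H\subset\mathbb V^*$ be a separable Hilbert
triplet. Let $a(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on
$\mathbb V$, measurable in~$t$, with
$a(t;v,v)\ge\nu\|v\|_{\mathbb V}^2-c\|v\|_{\mathbb H}^2$ for some $\nu>0$. For
$g\in\LT2{\mathbb V^*}$ and $w_0\in\mathbb H$, the problem
$w'+a(t;w,\cdot)=g$, $w(0)=w_0$ has a unique solution in
$\HT{\mathbb V^*}\cap\LT2{\mathbb V}\subset\CT{\mathbb H}$. For the Neumann
problem for $\dt w-\sigma\Delta w=g$ with $g\in L^2(Q)$ and $w_0\in V$, one has
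\begin{equation}
 \|w\|_{\HT H\cap\LT\infty V\cap\LT2W}\le c\,(\|g\|_{L^2(Q)}+\|w_0\|_V).
 \label{heat}
\end{equation}

The letter $c$ denotes positive constants, not always the same, with the
dependences allowed in the statement being proved.

\section{The state system}
\label{STATE}

We prove Theorems~\ref{Wellposed} and~\ref{Bounded}, working in the Hilbert
space $X:=\cV^*\times H$. Since
\begin{equation}
 |\hat\lambda(s)-\hat\lambda(r)-\lambda(r)(s-r)|\le\tfrac\ell2|s-r|^2
 \quad\text{for }r,s\in\R, \label{taylor}
\end{equation}
the map $L(\phi):=(\hat\lambda(\phi),0)$ is of class $C^1$ from $L^4(\Omega)$
to~$\cH$. For $U,\Xi\in X$ we write $\Xi\in\cG(U)$ if
\[
 U=\bigl(\bth+L(\phi),\,\phi\bigr),\qquad
 \Xi=\bigl(A\bth,\,-\sigma\Delta\phi+\xi+\pi(\phi)-\theta\lambda(\phi)\bigr)
\]
for some $\bth\in\cV$, $\phi\in W$ and $\xi\in H$ with $\xi\in\beta(\phi)$ a.e.
Every solution of \eqref{reg1}--\eqref{eq3} gives a solution $U\in\HT X$ of
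\begin{equation}
 U'+\cG(U)\ni F:=(\bff_u,0),\qquad U(0)=U_0:=(\bth_0+L(\phi_0),\phi_0).
 \label{flow}
\end{equation}
By~\eqref{hp4}, the choice $\xi=\beta^\circ(\phi_0)$ defines an element
$\Xi_0\in\cG(U_0)$ with $\|\Xi_0\|_X\le c$.

We have $\iO|\zeta|v^2\le\|\zeta\|_H\|v\|_{L^4(\Omega)}^2$, and the embedding
$V\subset L^4(\Omega)$ is compact. By Ehrling's lemma, for each $R>0$ there is
therefore $\omega=\omega(R)>0$ such that
\begin{equation}
 \ell\iO(1+|\zeta|)\,v^2\le\frac\sigma2\|\nabla v\|_H^2+\omega\|v\|_H^2
 \quad\text{whenever }v\in V,\ \|\zeta\|_H\le R. \label{ehrling}
\end{equation}
Both lemmas of this section come from this inequality.

\begin{lemma}\label{Compare}
Let $U_i\in H^1(0,T';X)$ and $F_i\in L^2(0,T';X)$ satisfy
$U_i'+\cG(U_i)\ni F_i$ and $\|\theta_i\|_H\le R$ a.e.\ in $(0,T')$, for
$i=1,2$. Let $\bg\in H^1(0,T';\cH)$ and set
\[
 \bTh:=\bth_1-\bth_2,\qquad\Phi:=\phi_1-\phi_2,\qquad Z:=U_1-U_2-(\bg,0).
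\]
Then, a.e.\ in $(0,T')$,
\begin{multline}
 \frac d{dt}\|Z\|_X^2+\|\bTh\|_{\cH}^2+\sigma\|\nabla\Phi\|_H^2\\
 \le2\omega\|Z\|_X^2+\|\bg\|_{\cH}^2+2\bigl(F_1-F_2-(\bg',0),Z\bigr)_X .
 \label{key}
\end{multline}
\end{lemma}

\begin{proof}
Put $\Xi_i:=F_i-U_i'$. By~\eqref{riesz} and the monotonicity of~$\beta$,
\[
 (\Xi_1-\Xi_2,Z)_X\ge(\bTh,\bTh-\bg)_{\cH}+\sigma\|\nabla\Phi\|_H^2+\iO N,
\]
where
\begin{align*}
 N:=\bigl(\pi(\phi_1)-\pi(\phi_2)\bigr)\Phi
  &+\theta_1\bigl[\hat\lambda(\phi_1)-\hat\lambda(\phi_2)-\lambda(\phi_1)\Phi\bigr]\\
  &-\theta_2\bigl[\hat\lambda(\phi_1)-\hat\lambda(\phi_2)-\lambda(\phi_2)\Phi\bigr].
\end{align*}
Both square brackets are Taylor remainders as in~\eqref{taylor}. Hence
$|N|\le\ell(1+\zeta)\Phi^2$ with $\zeta:=\frac12(|\theta_1|+|\theta_2|)$.
From \eqref{ehrling}, Young's inequality and $\|\Phi\|_H\le\|Z\|_X$ we get
\[
 2(\Xi_1-\Xi_2,Z)_X\ge\|\bTh\|_{\cH}^2-\|\bg\|_{\cH}^2
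   +\sigma\|\nabla\Phi\|_H^2-2\omega\|Z\|_X^2 .
\]
As $Z'=F_1-F_2-(\bg',0)-(\Xi_1-\Xi_2)$, this is~\eqref{key}.
\end{proof}

\step{Uniqueness and continuous dependence}
Take two solutions with controls $u_1,u_2$, and let $R$ bound both temperatures
in $\LT\infty H$. Choose $\bg:=1*\bff_{u_1-u_2}$. Then the last term
of~\eqref{key} vanishes, $Z(0)=0$, and $Z=(-A(1*\bTh),\Phi)$. Gronwall's lemma
gives~\eqref{contdep} with a constant depending on~$R$, and $R$ is estimated
in~\eqref{first} below. For $u_1=u_2$ we obtain the uniqueness of
$(\bth,\phi)$, and \eqref{eq2} then determines~$\xi$.

\step{The truncated energy}
For $R>0$ and $\bv\in\cH$ let
\[
 j_R(\bv):=\max_{\|\bze\|_{\cH}\le R}
   \Bigl\{(\bze,\bv)_{\cH}-\tfrac12\|\bze\|_{\cH}^2\Bigr\}
 =\begin{cases}
   \frac12\|\bv\|_{\cH}^2&\text{if }\|\bv\|_{\cH}\le R,\\[1mm]
   R\|\bv\|_{\cH}-\frac12R^2&\text{otherwise}.
  \end{cases}
\]
We define
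\[
 E_R(\be,\phi):=j_R\bigl(\be-L(\phi)\bigr)+\Psi(\phi)+\iO\hat\pi(\phi)
 \quad\text{for }(\be,\phi)\in\cH\times V,
\]
and $E_R:=+\infty$ on the rest of~$X$.

\begin{lemma}\label{Convex}
$E_R$ is lower semicontinuous on~$X$, and $E_R+\frac\omega2\|\cdot\|_X^2$ is
convex.
\end{lemma}

\begin{proof}
On $\cH\times V$, the functional $E_R(\be,\phi)+\frac\omega2\|\phi\|_H^2$ is the
supremum over $\|\bze\|_{\cH}\le R$ of
\begin{align*}
 (\bze,\be)_{\cH}-\tfrac12\|\bze\|_{\cH}^2
 &+\iO\Bigl(\hat\beta(\phi)+\hat\pi(\phi)-\zeta\hat\lambda(\phi)
      +\tfrac\ell2(1+|\zeta|)\phi^2\Bigr)\\
 &+\frac12\iO\Bigl(\sigma|\nabla\phi|^2+\omega\phi^2
      -\ell(1+|\zeta|)\phi^2\Bigr).
\end{align*}
The first integrand is convex in $\phi$ by \eqref{hp2}--\eqref{hp3}. The second
integral is a nonnegative quadratic form by~\eqref{ehrling}, hence convex.
A supremum of convex functionals is convex, which proves the second claim.

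Let $(\be_n,\phi_n)\to(\be,\phi)$ in $X$ with $E_R(\be_n,\phi_n)$ bounded above.
Then $\iO\hat\pi(\phi_n)\to\iO\hat\pi(\phi)$. So $\phi_n$ is bounded in~$V$ and
$\be_n-L(\phi_n)$ is bounded in~$\cH$. It follows that $\phi\in V$,
$\phi_n\to\phi$ in $L^4(\Omega)$, and $\be_n-L(\phi_n)\to\be-L(\phi)$ weakly
in~$\cH$. The first claim now follows from the weak lower semicontinuity of
$j_R$ and~$\Psi$.
\end{proof}

\step{First a priori estimate}
Since $j_R\le\frac12\|\cdot\|_{\cH}^2$ and
$\hat\beta(\phi_0)\le\beta^\circ(\phi_0)\phi_0$, we have $E_R(U_0)\le c$ for
all~$R$. Let $U=(\be,\phi)$ be given by (F1) for $E_R$ and the data
in~\eqref{flow}, and set $\bth:=\be-L(\phi)$. As $\hat\pi$ grows at most
quadratically, there is $c_0>0$, independent of~$R$, such that
\[
 y:=E_R(U)+c_0\bigl(1+\|\phi\|_H^2\bigr)\ge j_R(\bth)+\Psi(\phi)+\|\phi\|_H^2 .
\]
By \eqref{chain} and Young's inequality,
\[
 y'=(F,U')_X-\|U'\|_X^2+2c_0\iO\phi\,\dt\phi\le\tfrac12\|F\|_X^2+2c_0^2\,y .
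\]
Thus $y\le K$ on $[0,T]$, where $K$ does not depend on~$R$. We now fix
$R:=1+\sqrt{2K}$. Then $j_R(\bth)<R^2/2$, and so
\begin{equation}
 \|\bth(t)\|_{\cH}<R\quad\text{and}\quad\|\phi(t)\|_V\le c
 \quad\text{for all }t\in[0,T]. \label{first}
\end{equation}

\step{Identification of the equations}
Fix a time at which \eqref{subdiff} holds, and write
$\Xi=F-U'=(A\bw,-\dt\phi)$ with $\bw\in\cV$. In~\eqref{subdiff} take
$Z=s(\bk,v-\phi)$, where $\bk\in\cH$ and $\Psi(v)<\infty$. Divide by $s$ and let
$s\searrow0$. By~\eqref{first}, $j_R=\frac12\|\cdot\|_{\cH}^2$ near~$\bth$.
Using also \eqref{riesz} and the convexity of~$\Psi$, we find
\[
 (\bw-\bth,\bk)_{\cH}
 +\iO\bigl(\theta\lambda(\phi)-\pi(\phi)-\dt\phi\bigr)(v-\phi)
 \le\Psi(v)-\Psi(\phi).
\]
The choice $v=\phi$ gives $\bth=\bw\in\cV$. In particular
$\theta\lambda(\phi)\in H$, both factors being in $L^4(\Omega)$. The inequality
then says that
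\begin{equation}
 \eta:=\theta\lambda(\phi)-\pi(\phi)-\dt\phi\in\partial\Psi(\phi). \label{eta}
\end{equation}
By (F2), $\Xi\in\cG(U)$. Hence $U$ solves~\eqref{flow}.

\step{Second a priori estimate}
Let $Y:=U-1*F$, so that $Y'=(-A\bth,\dt\phi)$, and let $0<h<T$. We use
Lemma~\ref{Compare} twice.

First compare $U_1:=U$ with the constant $U_2:=U_0$, for which $F_2=\Xi_0$.
Take $\bg:=1*\bff_u$, so that $Z=Y-Y(0)$. On $(0,h)$ we have
$\|\bg\|_{\cH}^2\le ch$, and the last term of~\eqref{key} is
$-2(\Xi_0,Z)_X\le h^{-1}\|Z\|_X^2+ch$. Therefore
\[
 \frac d{dt}\|Z\|_X^2\le(2\omega+h^{-1})\|Z\|_X^2+ch\quad\text{in }(0,h),
\]
and Gronwall's lemma gives $\|Y(h)-Y(0)\|_X^2\le ch^2$.

Next compare $U_1:=U(\cdot+h)$ with $U_2:=U$ on $(0,T-h)$. Take
$\bg(t):=\int_t^{t+h}\bff_u$, so that $Z=Y(\cdot+h)-Y$ and the last term
of~\eqref{key} vanishes. We have just estimated~$Z(0)$, and
$\|\bg\|_{L^2(0,T-h;\cH)}\le h\|\bff_u\|_{\LT2\cH}$. Gronwall's lemma yields
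\begin{multline*}
 \sup_{0\le t\le T-h}\|Y(t+h)-Y(t)\|_X^2
 +\int_0^{T-h}\|\bth(t+h)-\bth(t)\|_{\cH}^2\,dt\\
 +\sigma\int_0^{T-h}\|\nabla\phi(t+h)-\nabla\phi(t)\|_H^2\,dt\le ch^2 .
\end{multline*}
Since $h$ is arbitrary, $Y'$ is bounded in $\LT\infty X$. This bounds $\bth$ in
$\LT\infty\cV$ and $\dt\phi$ in $\LT\infty H$. The two integrals bound $\bth$ in
$\HT\cH$ and $\phi$ in $\HT V$. Consequently the function $\eta$ in~\eqref{eta}
is bounded in $\LT\infty H$, and (F2) bounds $\phi$ in $\LT\infty W$ and $\xi$
in $\LT\infty H$. Finally, $\dt L(\phi)=(\lambda(\phi)\dt\phi,0)$ by the chain
rule, so \eqref{flow} becomes \eqref{eq1}--\eqref{eq3}. This proves
Theorem~\ref{Wellposed}.\qed

\step{Boundedness of the temperature}
We turn to Theorem~\ref{Bounded}. For
$k\ge k_0:=\max\{\|\theta_0\|_\infty,\|mu\|_\infty\}$, put $w:=(\theta-k)^+$ and
let $\mu(k)$ be the measure of $\{\theta>k\}\subset Q$. Test \eqref{var}
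by~$\bw$. As $\bw(0)=0$ and $(\theta_\Gamma-mu)w_\Gamma\ge w_\Gamma^2$, we get
\[
 \frac12\|\bw(t)\|_{\cH}^2+\int_0^t\|\bw\|_{\cV}^2
 \le\iQ|\lambda(\phi)|\,|\dt\phi|\,w\quad\text{for all }t\in[0,T].
\]
Here $\phi$ is bounded because $W\subset L^\infty(\Omega)$. We apply the
embedding $\LT\infty H\cap\LT2V\subset L^{10/3}(Q)$ to both $w$ and~$\dt\phi$.
H\"older's inequality then gives
\[
 \|w\|_{L^{10/3}(Q)}^2\le c\,\|w\|_{L^{10/3}(Q)}\,\mu(k)^{2/5},
\]
and hence
\[
 z(k):=\int_k^\infty\mu(s)\,ds=\iQ w
 \le\|w\|_{L^{10/3}(Q)}\,\mu(k)^{7/10}\le c\,\mu(k)^{11/10}.
\]
In particular $z(k_0)\le c$. Since $z'=-\mu$, we also have
$(z^{1/11})'\le-1/c$ a.e.\ where $z>0$. So $z$ vanishes at some $k\le k_0+c$,
that is, $\theta\le k_0+c$. The same argument applies to~$-\theta$, which
proves~$i)$.

\step{Separation}
Now $\psi:=\theta\lambda(\phi)-\pi(\phi)$ is bounded, and
\begin{equation}
 \dt\phi-\sigma\Delta\phi+\xi=\psi. \label{phase}
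\end{equation}
Fix $M>\max\{\|\psi\|_\infty,\|\beta^\circ(\phi_0)\|_\infty\}$. We claim that
$\xi\le M$. The range of $\beta$ is an interval containing~$0$, so this is clear
unless $M\in\beta(r)$ for some~$r$. In that case monotonicity gives
$\phi_0\le r$, and $\xi\ge M>\psi$ where $\phi>r$. Testing \eqref{phase} by
$(\phi-r)^+$ shows that $\phi\le r$. Where $\phi<r$ we have $\xi\le M$ by
monotonicity. Almost everywhere on $\{\phi=r\}$ we have $\dt\phi=\Delta\phi=0$,
so $\xi=\psi<M$. This proves the claim, and $\xi\ge-M$ follows in the same way.

Thus $(\phi,\xi)$ ranges in a fixed bounded part of the graph of~$\beta$. This
graph is closed, so $\phi$ ranges in a fixed compact subset of the interval
$D(\beta)$. Its convex hull is the interval $I$ required in~$ii)$.\qed

\section{Existence of an optimal control}
\label{OPTIMUM}

We prove Theorem~\ref{Optimum}. The set $\Uad$ is nonempty, bounded, closed and
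convex in $L^2(\Sigma)$. So there is a minimizing sequence $u_n$ that converges
weakly to some $u^*\in\Uad$. Let $U_n,F_n$ and $U^*,F^*$ be the corresponding
terms in~\eqref{flow}. Then $F_n\to F^*$ weakly in $\LT2X$.

By Theorem~\ref{Wellposed}, $Z_n:=U_n-U^*$ is bounded in $\HT{\cH\times V}$.
Since $\cH\times V$ is compactly embedded in~$X$, Ascoli's theorem lets us
assume that $Z_n$ converges in $\CT X$. Lemma~\ref{Compare}, with $\bg=0$ and
the same $R$ for all~$n$, gives
\[
 \|\phi_n(T)-\phi^*(T)\|_H^2+\iQ|\theta_n-\theta^*|^2
 \le2\int_0^Te^{2\omega(T-t)}\,(F_n-F^*,Z_n)_X\,dt\longrightarrow0 .
\]
Hence $\cJ(u^*)=\lim_n\cJ(u_n)=\inf_{\Uad}\cJ$.\qed

\section{Necessary optimality conditions}
\label{OPTIMALITY}

We prove Theorem~\ref{Main}. Assume \eqref{hp5}--\eqref{hp6} and fix
$u^*\in\Uad$; its optimality is used only in the last step. By
Theorem~\ref{Bounded}, the temperatures of all admissible controls are uniformly
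bounded, and their phases range in one compact interval $I\subset D(\beta)$.
In particular, $\lambda^*$ and $b$ belong to $L^\infty(Q)$.

\step{The adjoint system}
Let $\cD:=A^{-1}(\cH)$, with the norm $\|A\bv\|_{\cH}$. This space is dense
in~$\cV$, and $(\bw,\bv)_{\cV}=(\bw,A\bv)_{\cH}$ for $\bw\in\cV$ and
$\bv\in\cD$. So, with $\cV$ as pivot space, the dual of $\cD$ is $\cH$ under the
pairing $(\bw,A\bv)_{\cH}$. We work in the Hilbert triplet
\[
 \cD\times V\subset\cV\times H\subset\cH\times V^* .
\]
Put $B(\bv,z):=A\bv-(\lambda^*z,0)\in\cH$ for $(\bv,z)\in\cD\times V$.
Any solution of \eqref{regp}--\eqref{adj3} has $\bp\in\LT2\cD$
by~\eqref{adj1}. Use \eqref{adj1} to eliminate $\dt p$ from~\eqref{adj2}, test
the two equations by $A\bv$ and~$z$, and add. The result is
\begin{multline}
 -(\dt\bp,A\bv)_{\cH}-\langle\dt q,z\rangle
 +\bigl(B(\bp,q),B(\bv,z)\bigr)_{\cH}
 +\iO(\sigma\nabla q\cdot\nabla z+bqz)\\
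 =\bigl((g^*,0),B(\bv,z)\bigr)_{\cH}
 \quad\text{for all }(\bv,z)\in\cD\times V. \label{adjvar}
\end{multline}
The bilinear form in \eqref{adjvar} is uniformly bounded on $\cD\times V$.
On the diagonal it is at least
\[
 \tfrac12\|A\bv\|_{\cH}^2+\sigma\|\nabla z\|_H^2-c\|z\|_H^2 .
\]
By (F3) with time reversed, \eqref{adjvar} and \eqref{adj3} have exactly one
solution $(\bp,q)$ in $\HT{\cH\times V^*}\cap\LT2{\cD\times V}$, and it is
continuous in $\cV\times H$. This gives uniqueness and~\eqref{regp}.
Taking $z=0$ we recover~\eqref{adj1}. Taking then $\bv=0$ we recover the weak
form of the Neumann problem for~\eqref{adj2}. Since
$\lambda^*\dt p-bq\in L^2(Q)$ and $q(T)\in V$, estimate \eqref{heat}
gives~\eqref{regq}.

\begin{proposition}\label{Increment}
There is a constant $c$ such that, for all $u\in\Uad$,
\begin{equation}
 \Bigl|\cJ(u)-\cJ(u^*)-\alpha\iS m\,p_\Gamma\,(u-u^*)\Bigr|
 \le c\,\|u-u^*\|_{L^2(\Sigma)}^2 . \label{incr}
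\end{equation}
\end{proposition}

\begin{proof}
Let $(\bth,\phi)$ be the state of~$u$, and put $\bTh:=\bth-\bth^*$,
$\Phi:=\phi-\phi^*$ and $d:=\|u-u^*\|_{L^2(\Sigma)}$. For a function $G$ write
$r_G:=G(\phi)-G(\phi^*)-G'(\phi^*)\Phi$. Subtracting the two state systems, we
obtain
\begin{align}
 &\dt\bigl(\bTh+(\lambda^*\Phi+\rho_1,0)\bigr)+A\bTh=\bff_{u-u^*},
   \label{diff1}\\
 &\dt\Phi-\sigma\Delta\Phi+b\Phi-\lambda^*\Theta=\rho_2, \label{diff2}
\end{align}
where
\[
 \rho_1:=r_{\hat\lambda},\qquad
 \rho_2:=\theta^*r_\lambda-r_\gamma+\Theta\bigl(\lambda(\phi)-\lambda^*\bigr).
\]
Since $\hat\lambda$, $\lambda$ and $\gamma$ are of class $C^2$ on~$I$, we have
\[
 |\rho_1|\le c\,\Phi^2,\qquad|\rho_2|\le c\,|\Phi|\,(|\Phi|+|\Theta|).
\]
By~\eqref{contdep}, the norms of $\Theta$ and $\Phi$ in $L^2(Q)$ and of
$\Phi(T)$ in $H$ are at most~$cd$. As $|\Phi|\le c$, estimate \eqref{heat}
applied to \eqref{diff2} gives
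\begin{equation}
 \|\Phi\|_{\HT H\cap\LT\infty V}\le cd. \label{PhiV}
\end{equation}
From $V\subset L^4(\Omega)$ and H\"older's inequality we deduce
\begin{equation}
 \|\rho_1\|_{L^2(Q)}+\|\rho_2\|_{\LT2{L^{4/3}(\Omega)}}\le cd^2. \label{rho}
\end{equation}

Now test \eqref{diff1} by $\bp$ and \eqref{diff2} by~$q$, and integrate by
parts. The functions $\bTh$, $\Phi$ and $\rho_1$ vanish at $t=0$, and
$\bp(T)=0$. In view of \eqref{adj1}--\eqref{adj2}, we get
\begin{align*}
 \iQ(\lambda^*q+g^*)\Theta-\iQ(\lambda^*\Phi+\rho_1)\dt p
   &=\alpha\iS m\,p_\Gamma\,(u-u^*),\\
 \iO q(T)\Phi(T)+\iQ\lambda^*\Phi\,\dt p-\iQ\lambda^*q\,\Theta&=\iQ\rho_2\,q .
\end{align*}
When we add these identities, the terms containing $\lambda^*$ cancel.
On the other hand, expanding the squares in~\eqref{cost} gives
\[
 \cJ(u)-\cJ(u^*)=\iQ g^*\Theta+\iO q(T)\Phi(T)
   +\frac{\kappa_1}2\iQ\Theta^2+\frac{\kappa_2}2\iO\Phi(T)^2 .
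\]
So the expression inside the absolute value in~\eqref{incr} equals
\[
 \iQ(\rho_1\dt p+\rho_2\,q)
 +\frac{\kappa_1}2\iQ\Theta^2+\frac{\kappa_2}2\iO\Phi(T)^2 .
\]
Its modulus is at most $cd^2$ by \eqref{rho} and~\eqref{contdep}, because
$\dt p\in L^2(Q)$ and $q\in\LT2{L^4(\Omega)}$.
\end{proof}

\step{Conclusion}
Let $u^*$ be optimal. Define $u\in\Uad$ by $u:=u_{\min}$ where $mp_\Gamma>0$ and
$u:=u_{\max}$ elsewhere. Apply \eqref{incr} to $u^*+s(u-u^*)\in\Uad$, divide by
$s\in(0,1)$ and let $s\searrow0$. This yields
\[
 \iS m\,p_\Gamma\,(u-u^*)\ge0 .
\]
The integrand is nonpositive by the choice of~$u$, so it vanishes almost
everywhere. Hence $u^*=u_{\min}$ a.e.\ on $\{mp_\Gamma>0\}$ and $u^*=u_{\max}$
a.e.\ on $\{mp_\Gamma<0\}$. This is~\eqref{opt}, and Theorem~\ref{Main} is
proved.\qed

\begin{remark}\label{Strong}
Under \eqref{hp5}--\eqref{hp6}, the stronger norms mentioned in
Remark~\ref{Norms} are also controlled for any two admissible controls.
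For the phase this is~\eqref{PhiV}. Since $\dt\phi^*\in\LT2{L^4(\Omega)}$,
it follows that
\[
 \dt(\lambda^*\Phi+\rho_1)
 =\lambda(\phi)\dt\Phi+\bigl(\lambda(\phi)-\lambda^*\bigr)\dt\phi^*
\]
has norm at most $cd$ in $L^2(Q)$. Testing \eqref{diff1} by $\bTh$ then gives
$\|\bTh\|_{\LT\infty\cH}\le cd$.
\end{remark}

\end{document}
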